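# The Tour-Rotor Action Is the Only Consistent Sandpile Action of Embedded Eulerian Digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tóthmérész showed that the sandpile group of an Eulerian ribbon digraph acts canonically on the compatible Eulerian tours, and asked for a definition of this action that involves no arbitrary choice. We give such a definition. We then prove that, up to inversion, this is the only family of simply transitive actions that respects isomorphisms and the splitting off of transitions.

The same holds among medial digraphs of genus at most $\gamma$, for any $\gamma\ge1$. Hence the action of Baker, Ding and Kim on quasi-trees and its inverse are the only ones consistent with deletion and contraction. This is the analogue, in every positive genus, of the uniqueness theorem of Ganguly and McDonough for plane graphs.

## 1 Introduction

A connected graph has as many spanning trees as its sandpile group has elements, and it is natural to look for a simply transitive action that explains this. Rotor-routing [9] gives one, depending on an embedding and a root. Chan, Church and Grochow [6] proved that the root is irrelevant exactly for plane embeddings, where the action coincides with the Bernardi action [4].

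Klivans [10, Conjecture 4.7.17] conjectured that plane graphs carry essentially no other action. Ganguly and McDonough [8] made this precise by requiring *consistency* with deletion and contraction. They proved that plane graphs have exactly four consistent families of actions, obtained from rotor-routing by inversion and reflection. Ding, McDonough, Tóthmérész and Yuen [7] constructed consistent families for regular matroids, and left uniqueness as a conjecture.

In higher genus, Baker, Ding and Kim [3] found a canonical action of the Jacobian of Merino, Moffatt and Noble [12] on quasi-trees. Tóthmérész [13] generalized it to the *tour-rotor action*, by which the sandpile group of any Eulerian ribbon digraph acts on the compatible Eulerian tours. This action is defined with the help of an auxiliary edge, and the main theorem of [13] says that the edge does not matter. That theorem does not exclude other, equally canonical actions. To our knowledge, no uniqueness theorem was known outside the plane.

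We prove three results.

1. We give a choice-free definition of the tour-rotor action, solving [13, Problem 3.5]. The generator belonging to an edge acts by the quotient of two BEST bijections. It follows that the action is consistent with splitting off. See Section 3.

2. Our main result, Theorem 3.4, says that the tour-rotor action and its inverse are the only consistent families of actions on Eulerian ribbon digraphs. There is no restriction on degrees, connectivity or genus. The proof occupies Sections 4 and 5.

3. For every $1\le\gamma\le\infty$, the action of Baker, Ding and Kim and its inverse are the only consistent families on ribbon graphs of genus at most $\gamma$. See Section 6.

Our notion of consistency is adapted from [8, 7]. We keep only the deletion and contraction axioms, and do not need their third axiom, which concerns different connected components of the matroid.

Uniqueness cannot be proved by looking only at minors of a given digraph (Example 6.2). Instead, we enlarge the digraph by stretching vertices into long ladders, on which any consistent action is forced to move slowly. The resulting cubes of tours resemble the cells of An, Baker, Kuperberg and Shokrieh [2].

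## 2 Preliminaries

### 2.1 Ribbon digraphs and tours

By a *digraph* we mean a connected Eulerian digraph with a cyclic order of the half-edges at each vertex. Loops and multiple edges are allowed, and isomorphisms must preserve the cyclic orders. The *degree* $d(v)$ is the out-degree of $v$. For an edge $e$, we write $e^+$ for the next out-edge at the tail of $e$.

Let $\mathcal D$ be the class of all digraphs. Let $\mathcal M_\gamma$ be the class of digraphs of genus at most $\gamma$ in which every vertex has degree two, with in- and out-edges alternating around it. These are the medial digraphs of the ribbon graphs of genus at most $\gamma$.

A *tour* is an Eulerian tour, with no starting point, that uses the out-edges of each vertex in their cyclic order. If all degrees are two, every Eulerian tour qualifies. Two consecutive edges $(f,g)$ of a tour form a *transition*. The two transitions at a vertex of degree two form one of its two *smoothings*.

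*Reading* a tour $\mathcal E$ from an edge $e$ orders the out-edges of each vertex linearly. This order is determined by its first element, the *first exit*, and also by its last element, the *last exit*. Let $A_e(\mathcal E)$ be the set of last exits at the vertices other than the tail $u$ of $e$. By the BEST theorem [1], $A_e$ is a bijection from the tours to the spanning in-arborescences rooted at $u$.

### 2.2 The sandpile group and the tour-rotor action

For an edge $e$ from $u$ to $v$, put $\chi_e=\mathbf 1_v-\mathbf 1_u$. The *sandpile group* $S(D)$ is the group of integer vectors on the vertex set $V$ with sum zero, modulo the sums $\sum_{e\text{ leaves }v}\chi_e$ for $v\in V$. The $\chi_e$ add up to zero along any closed walk. For any vertex $v$, the $\chi_e$ whose tail is not $v$ generate $S(D)$, since these edges include a spanning arborescence.

A *rotor configuration* $\varrho$ picks an out-edge at each vertex. Routing a pair $(\mathbf x,\varrho)$ at $v$ replaces $\varrho(v)$ by $\varrho(v)^+$ and adds $\chi_{\varrho(v)^+}$ to $\mathbf x$. Reachability by routings is an equivalence relation $\sim$, and it is preserved by adding the same vector to both sides. We use the following results.

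**Theorem 2.1** ([13, Proposition 2.9, Theorem 3.1, Corollary 3.3, Lemma 3.6]).

(a) *There is a simply transitive action $r$ of $S(D)$ on the tours, the tour-rotor action, such that for every edge $e$,*
$$r(\mathbf x,\mathcal E)=\mathcal E'\iff(\mathbf x,A_e(\mathcal E)\cup e)\sim(\mathbf 0,A_e(\mathcal E')\cup e).$$

(b) *If the edges $e,f$ have heads $v,z$, then $(\mathbf 1_v-\mathbf 1_z,A_e(\mathcal E)\cup e)\sim(\mathbf 0,A_f(\mathcal E)\cup f)$ for every tour $\mathcal E$.*

### 2.3 Splitting off and consistency

Let $f\neq g$ be an in-edge and an out-edge of $v$. To *split off* $(f,g)$, we detach the two half-edges from $v$ and join them. The new edge keeps the name $f$. If $d(v)=2$, we split off the other pair as well, and $v$ disappears. We denote the result by $D/fg$.

A tour $\mathcal E$ with the transition $(f,g)$ yields a tour $\mathcal E/fg$ of $D/fg$. The classes $\mathcal M_\gamma$ are closed under splitting off transitions of tours, because a smoothing can be drawn in the same surface.

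**Definition 2.2.** A *sandpile torsor algorithm* $\alpha$ on a class of digraphs assigns to each member $D$ a simply transitive action of $S(D)$ on its tours, invariantly under isomorphisms. Write $\alpha_e$ for the action of $-\chi_e$.

The algorithm is *consistent* if the following holds. Whenever $\alpha_e\mathcal E=\mathcal E'$, and both tours have the transition $(f,g)$ at a vertex other than the tail of $e$, we have
$$\alpha_e(\mathcal E/fg)=\mathcal E'/fg .$$

The *inverse* of $\alpha$ lets $\mathbf x$ act as $-\mathbf x$ does under $\alpha$. It is consistent if $\alpha$ is.

We also use an operation that reverses splitting off. To *pinch* two distinct edges $f,g$ with length $N$, subdivide each by $N$ points, and identify the $i$-th point of $g$ with the $(N+1-i)$-th point of $f$. The new vertices may get any cyclic orders. Each tour $\mathcal E$ has a *lift* $\hat{\mathcal E}$ that follows the subdivided edges.

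## 3 A canonical definition of the tour-rotor action

For an edge $e$, define a permutation of the tours by
$$\tau_e=A_{e^+}^{-1}\circ A_e .$$

**Theorem 3.1.** *For every edge $e$, we have $r(-\chi_e,\mathcal E)=\tau_e\mathcal E$.*

Since the $\chi_e$ generate $S(D)$, this defines $r$ without any auxiliary choice.

*Proof.* Let $e$ go from $u$ to $v$, and let $z$ be the head of $e^+$. Put $\mathcal E'=\tau_e\mathcal E$ and $T=A_e(\mathcal E)=A_{e^+}(\mathcal E')$. One routing at $u$, followed by Theorem 2.1(b) for $\mathcal E'$, gives
$$(\mathbf 1_u-\mathbf 1_z,T\cup e)\sim(\mathbf 0,T\cup e^+)\sim(\mathbf 1_v-\mathbf 1_z,A_e(\mathcal E')\cup e).$$
Add $\mathbf 1_z-\mathbf 1_v$ to both ends and apply Theorem 2.1(a). ∎

Given $e$ and an ordered pair of tours $\mathcal E,\mathcal E'$, we call $\mathcal E$ read from $e$ and $\mathcal E'$ read from $e^+$ *the two readings*. Thus:

> $\mathcal E'=\tau_e\mathcal E$ if and only if, at every vertex other than the tail of $e$, the out-edges come in the same order in the two readings.

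**Corollary 3.2.** *The tour-rotor action is a consistent sandpile torsor algorithm.*

*Proof.* The definition of $\tau_e$ is invariant under isomorphisms. Splitting off a common transition $(f,g)$ deletes $g$ from both readings, so the orders still coincide. ∎

**Corollary 3.3.** *Let $\mathcal E'=\tau_e\mathcal E$, and pinch two edges that come in the same order in the two readings. Then $\tau_e\hat{\mathcal E}=\hat{\mathcal E}'$.*

*Proof.* At each new vertex, the first exit lies on whichever of the two edges comes first. ∎

We can now state our main result.

**Theorem 3.4.** *Let $\mathcal C$ be $\mathcal D$, or $\mathcal M_\gamma$ with $1\le\gamma\le\infty$. There are exactly two consistent sandpile torsor algorithms on $\mathcal C$: the tour-rotor action and its inverse.*

For the rest of the proof, fix a consistent algorithm $\alpha$ on $\mathcal C$. Two tours *agree*, written $\mathcal E\equiv\mathcal E'$, if the same element of $S(D)$ carries $\mathcal E$ to $\mathcal E'$ under $\alpha$ and under $r$. This is an equivalence relation, and $\alpha=r$ on $D$ exactly when all tours agree. We will repeatedly use the following observation:
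$$\text{if $\mathcal E$ agrees with $\alpha_e\mathcal E$ or with $\tau_e\mathcal E$, then }\alpha_e\mathcal E=\tau_e\mathcal E.\tag{3.1}$$

## 4 Uniqueness for digraphs of degree two

### 4.1 Ladders

A *ladder* of length $N$ consists of distinct vertices $x_1,\dots,x_N$ of degree two, with a pair of opposite edges between consecutive ones. Each $x_i$ has an in-edge and an out-edge on its *left*, and the other two on its *right*. The edges between $x_i$ and $x_{i+1}$ are on the right of $x_i$ and on the left of $x_{i+1}$. The *type* of $x_i$ is the cyclic order of its four half-edges, and we require all vertices of a ladder to have the same type. A *bidirected cycle* is defined in the same way, but with cyclic indices and arbitrary types.

The right out-edges are *forward*, and the left ones are *backward*. All forward edges $h$ give the same element $\chi_h$ of $S(D)$, and the backward edges give $-\chi_h$.

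At $x_i$, a tour either passes *straight*, or *bounces*, that is, leaves on the side from which it came. A tour has at most one bounce in a ladder, since two bounces would close off a trail between them. A tour of a bidirected cycle has exactly one bounce.

If a tour bounces at $x_j$ with $j\ge2$, then
$$\tau_h\text{ moves the bounce to }x_{j-1}\text{ and changes nothing else.}\tag{4.1}$$
Indeed, take $h$ from $x_{j-1}$ to $x_j$, and let $h'$ be the opposite edge. The tour is $h\,h'PQ$, where $P$ starts with $h^+$ and ends at $x_j$. The tour $Ph'h\,Q$, read from $h^+$, has the same first exits away from $x_{j-1}$.

**Lemma 4.1.** *After replacing $\alpha$ by its inverse if necessary, $\alpha=r$ on all bidirected triangles in $\mathcal C$.*

*Proof.* A bidirected triangle has three tours, so on it $\alpha$ is either $r$ or the inverse of $r$. Accordingly, give a sign $s(p,q,q')$ to the triangle with cyclic sequence of types $p,q,q'$.

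On a bidirected $4$-cycle, $\chi_h$ generates the sandpile group. Hence $\alpha_h$ permutes the four positions of the bounce cyclically. By consistency, the cyclic order induced on any three positions is that of $\alpha_h$ on the triangle obtained by splitting off the fourth vertex. (For a move starting at $x_j$, choose $h$ with tail $x_j$.) Two equally oriented triangles that share a diagonal determine the cyclic order. So if two such triangles have the same sign, all four triangles do.

Apply this to the $4$-cycle with types $p,q,p,q'$.

- For $q'=p$, we get $s(p,p,q)=s(p,p,p)$.
- For $q'=q$, we get $s(p,p,q)=s(p,q,q)$.

So all triangles with at most two types have the same sign. The case of general $q'$ then gives this sign to $s(p,q,q')$.

If $\mathcal C=\mathcal M_\gamma$, only the two alternating types occur, and we must check that these $4$-cycles lie in $\mathcal C$. Their faces are the closed trails of two complementary choices of smoothings. A choice with $k$ bounces has at least $k$ trails. Thus there are at least four faces, and the genus is at most one. ∎

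From now on we assume this normalization, and we prove that $\alpha=r$. The next lemma holds for every consistent algorithm, including $r$, and puts no restriction on the other degrees.

**Lemma 4.2.** *Suppose that $\mathcal E$ bounces at $x_j$ in a ladder of length $N$, where $1<j<N$. Then for every edge $e$, the tours $\alpha_e^{\pm1}\mathcal E$ bounce at $x_{j-1}$, $x_j$ or $x_{j+1}$.*

*Proof.* If the tail of $e$ is in the ladder, we may assume that $e$ is the forward edge at $x_j$. Suppose that $\mathcal E'=\alpha_e^{\pm1}\mathcal E$ passes straight through all three vertices. Then we can split off either $x_{j-1}$ or $x_{j+1}$.

Both choices give the same digraph, with a ladder of length $N-1$. They also give the same generator and the same image of $\mathcal E'$. But the two images of $\mathcal E$ bounce at different vertices. By consistency, a permutation maps two different tours to the same tour, which is impossible. ∎

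In the rest of this section, all degrees are two.

Given a smoothing at a vertex $w$, call one of its pairs left and the other right. We can then *stretch* $w$ into a ladder whose vertices have the type of $w$. Tours that use this smoothing become tours that bounce in the ladder, at a position of our choice. Stretching preserves $\mathcal M_\gamma$, since a ladder of alternating type can be drawn in a small disc.

**Lemma 4.3.** *If $\mathcal E$ bounces at $x_j$ in a ladder, where $j\ge2$, then $\alpha_h\mathcal E=\tau_h\mathcal E$.*

*Proof.* The digraph arises from a digraph $D_0$ by stretching a vertex $u$ into $x_{j-1},x_j$. Let $\mathcal E_0$ be the corresponding tour of $D_0$, and let $m$ be the number of its edges. Stretch every vertex $w$ of $D_0$, along the smoothing used by $\mathcal E_0$, into a ladder of length $N_w\ge3$. A tour that bounces in every ladder is described by the vector $\mathbf j$ of its bounce positions. Let $h$ be a forward edge in the ladder of $u$.

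If no coordinate of $\mathbf j$ is at an end of its ladder, Lemma 4.2 gives $\alpha_h\mathbf j=\mathbf j+\epsilon$, where $\epsilon$ has entries in $\{0,\pm1\}$. The vector $\epsilon$ depends neither on $\mathbf j$ nor on the lengths. Indeed, splitting off all vertices at distance at least two from the bounce in their ladder reduces every case to $N_w=3$ and $j_w=2$ for all $w$.

Follow $\mathcal E_0$ from the right out-edge of $u$ until it returns to $u$, necessarily on the left. In the stretched digraph, these edges form a walk $P$ of length at most $m$ from the right end of the ladder of $u$ to its left end. Hence, in the sandpile group,
$$(N_u-1)\chi_h+\sum_{e\in P}\chi_e=0.$$

Take $N_u=m+4$, and make the other ladders very long, with their bounces in the middle. Start with $j_u=2$ if $\epsilon(u)\ge0$, and with $j_u=N_u-1$ otherwise. Applying $\alpha_h$ a total of $m+2$ times moves the bounce of each $w\ne u$ by $(m+2)\epsilon(w)$. By the relation, at most $m+1$ further generators undo this. Each of them moves that bounce by at most one. Therefore $\epsilon(w)=0$ for $w\neq u$.

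Now let all lengths be three. Splitting off every ladder except that of $u$ leaves a bidirected triangle, so $\epsilon(u)=-1$ by Lemma 4.1. Finally, split off the third vertex in the ladder of $u$, and the two straight vertices in each other ladder. This gives the claimed move in the original digraph. ∎

### 4.2 Cubes of tours

Let $W\subseteq V$, with a smoothing chosen at each of its vertices. Let $D[W]$ be obtained by stretching each $w\in W$ into a ladder of length five. A tour of $D[W]$ is *full* if it bounces in all these ladders.

Full tours are pairs $(\mathcal E,\mathbf j)$, where $\mathcal E$ is a tour of $D$ using the chosen smoothings and $\mathbf j\in\{1,\dots,5\}^W$. Those with a given $\mathcal E$ form the *cube* of $\mathcal E$, whose *center* is $(\mathcal E,\mathbf 3)$. By Lemma 4.3, all tours in a cube agree.

**Proposition 4.4.** *All full tours of $D[W]$ agree. In particular, taking $W=\emptyset$, we have $\alpha=r$ on $D$.*

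We prove this at the end of the section, after two lemmas. Both use the following observation. Suppose that a tour bounces at $x_j$, and read it from an edge whose tail is outside the ladder. Then:

$$\begin{gathered}\text{the first exit at $x_i$ is forward for $i<j$ and backward for $i>j$;}\\ \text{at $x_j$ it is forward exactly if the ladder is first entered from the right.}\end{gathered}\tag{4.2}$$

**Lemma 4.5.** *Let $w\notin W$ with $W\cup\{w\}\ne V$, and choose a smoothing at $w$. If all full tours of $D[W\cup\{w\}]$ agree, then all full tours of $D[W]$ that use this smoothing agree.*

*Proof.* Let $\mathcal F$ be such a tour of $D[W]$, at the center of its cube. Write $\mathcal F_j$ for the corresponding tour of $D[W\cup\{w\}]$ that bounces at the $j$-th vertex $x_j$ of the new ladder. Let $e$ have its tail outside $W\cup\{w\}$. By Lemma 4.2, we have $\tau_e\mathcal F_3=\mathcal F'_{3+\epsilon}$ for a full tour $\mathcal F'$ and some $\epsilon\in\{0,\pm1\}$.

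It suffices to prove that $\mathcal F\equiv\mathcal F'$. Indeed, the cubes in question correspond to the tours of the digraph in which all of $W\cup\{w\}$ is split off. By the description of $\tau_e$ in Section 3, passing from the cube of $\mathcal F$ to that of $\mathcal F'$ is the action of $\tau_e$ on this digraph. These permutations generate a transitive group.

If $\epsilon=0$, the hypothesis gives $\alpha_e\mathcal F_3=\mathcal F'_3$. Splitting off the four straight vertices yields $\alpha_e\mathcal F=\mathcal F'=\tau_e\mathcal F$.

Otherwise we may assume that $\epsilon=1$, by exchanging left and right. Let $h$ be the forward edge at $x_5$. By (4.1) and commutativity, $\tau_h\tau_e\mathcal F_5=\mathcal F'_5$. By the hypothesis, $\alpha_h\alpha_e\mathcal F_5=\mathcal F'_5$ as well.

The tour $\tau_e\mathcal F_5$ has no bounce in the new ladder:

- A bounce at $x_j$ with $j\ge2$ would be moved by $\tau_h$ to $x_{j-1}\ne x_5$.
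- A bounce at $x_1$ would give a first exit at $x_3$ different from that of $\mathcal F_5$, by (4.2).

Neither has $\alpha_e\mathcal F_5$. It bounces in all other ladders by Lemma 4.2, so it would otherwise be full, and equal to $\tau_e\mathcal F_5$ by (3.1).

Thus $x_1,\dots,x_4$ can be split off in all four moves. We obtain $\alpha_h\alpha_e\mathcal F=\mathcal F'=\tau_h\tau_e\mathcal F$ in $D[W]$. ∎

**Lemma 4.6.** *Proposition 4.4 holds if $V\setminus W=\{a,b\}$ has two elements.*

*Proof.* Changing the smoothing of a tour at a single vertex produces two closed trails. So there are at most two cubes. If there are two, their tours differ at both $a$ and $b$, and have the form
$$\mathcal E=P_1P_2P_3P_4,\qquad \mathcal E'=P_4P_3P_2P_1 .$$
Here the trails $P_i$, indexed modulo four, run alternately from $a$ to $b$ and from $b$ to $a$. Let $e_i$ be the first edge of $P_i$, so that $e_i^+=e_{i+2}$. The two readings for $e_i$ are
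$$P_iP_{i+1}P_{i+2}P_{i+3}\qquad\text{and}\qquad P_{i+2}P_{i+1}P_iP_{i+3}.$$

**Step 1: the defect.** Let $c$ be the center of the cube of $\mathcal E$. The tour $\tau_{e_i}c$ is full by Lemma 4.2. It is not in the cube of $\mathcal E$, because reading $\mathcal E$ from $e_i$ and from $e_{i+2}$ gives different first exits at the end vertex of $P_i$. So $\tau_{e_i}c=(\mathcal E',\mathbf 3+\epsilon_i)$ for some vector $\epsilon_i$.

By (4.2), we have $\epsilon_i(w)=0$ if the two passages through $w$ come in the same order in the two readings. Otherwise $\epsilon_i(w)=\pm1$, with the sign determined by which passage is first in the reading of $\mathcal E$. Suppose that the passages lie in $P_k$ and $P_l$. There are three cases.

- If $k=l$, then $\epsilon_i(w)=0$ for all $i$. We call such a vertex $w$ *local*.
- If $P_k$ and $P_l$ are adjacent, the four values $\epsilon_i(w)$ are $0,0,\sigma,\sigma$, for some $\sigma=\pm1$.
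- If $P_k$ and $P_l$ are opposite, the four values are $0,0,1,-1$.

The tour $\alpha_{e_i}c$ is also full, and by (3.1) it is not in the cube of $\mathcal E$. Write it as $(\mathcal E',\mathbf 3+\epsilon_i+\delta_i)$. The entries of $\epsilon_i+\delta_i$ lie in $\{0,\pm1\}$.

The vector $\delta_i$ does not depend on $i$. Indeed, $\alpha$ and $r$ coincide between tours of one cube. So the translations of the cube of $\mathcal E'$ by $\epsilon_i-\epsilon_1$ and by $\epsilon_i+\delta_i-\epsilon_1-\delta_1$ are both effected by the group element $\chi_{e_1}-\chi_{e_i}$. Both vectors have entries of absolute value at most two, so both translations can be applied to the center. Hence they are equal.

Call $\delta=\delta_i$ the *defect*. We must prove that $\delta=\mathbf 0$.

**Step 2: non-local vertices.** In the opposite case, the bound $|\epsilon_i(w)+\delta(w)|\le1$ forces $\delta(w)=0$. In the adjacent case, it forces $\delta(w)\in\{0,-\sigma\}$. Therefore, if $w$ is not local, or if $\delta(w)=0$, there is an $i$ with
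$$\epsilon_i(w)+\delta(w)=0.\tag{4.3}$$
For this $i$, the whole ladder of $w$ can be split off in the move $c\mapsto\alpha_{e_i}c$. The values $\epsilon_i(w')$ for $w'\neq w$ are unaffected. So we may *remove* $w$, by splitting it off in $D$, without changing the other entries of $\delta$.

Suppose that $\delta$ vanishes at all local vertices. To compute $\delta(w)$ for a non-local $w$, we may then remove all other elements of $W$. Only the adjacent case needs attention, and there $D$ has become a bidirected triangle.

Choose $i$ as in (4.3), and split off the four straight vertices of the ladder. We get $\alpha_{e_i}\mathcal E=\mathcal E'$ in $D$, and hence $\tau_{e_i}\mathcal E=\mathcal E'$ by Lemma 4.1. Thus the passages through $w$ come in the same order in the two readings. So $\epsilon_i(w)=0$, and $\delta(w)=0$.

**Step 3: local vertices.** We use induction on the number $m$ of local vertices. Step 2 settles $m=0$. It also shows that for $m>0$ we may assume that all of $W$ is local.

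Choose a trail $P_k$ with an interior vertex. Let $p,p'$ be its first two edges, and let $w$ be the vertex between them. Let $p''$ be an edge entering the tail of $p$. It is the last edge of $P_{k-1}$ or of $P_{k+1}$. Pinch $p'$ and $p''$ with length one, creating a digraph $\hat D$ with a new vertex $z$.

If $\mathcal C=\mathcal M_\gamma$, we choose $p''$ so that $p'',p,p'$ are consecutive on a face. This is possible because every transition is a corner of a face, and faces are directed. Pinching inside this face keeps $\hat D$ in $\mathcal M_\gamma$.

Splitting off $W$ from $\hat D$ leaves a bidirected triangle on $a,b,z$. So $\hat D[W]$ has three cubes, belonging to $\hat{\mathcal E}$, $\hat{\mathcal E}'$ and a third tour $\mathcal G$.

Let $\mathcal F$ be $\hat{\mathcal E}$ or $\hat{\mathcal E}'$. It shares its smoothing with $\mathcal G$ at one vertex $y\in\{a,b\}$. Let $y'$ be the other element of $\{a,b\}$. Consider $\hat D[W\cup\{y\}]$ with this smoothing, so that the unstretched vertices are $y'$ and $z$. In $\mathcal F$, the passages through $y$ alternate with those through $y'$. The passages through $w$ are separated by $z$ on one side and by $y'$ on the other. So neither $y$ nor $w$ is local, and fewer than $m$ local vertices remain.

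By induction and Lemma 4.5, the cubes of $\mathcal F$ and $\mathcal G$ agree in $\hat D[W]$. Hence so do the cubes of $\hat{\mathcal E}$ and $\hat{\mathcal E}'$.

Finally, take $i=k+1$. Then $P_k$ is last in both readings, so $p''$ precedes $p'$ in both. By Corollary 3.3, the move $c\mapsto\tau_{e_i}c$ lifts to $\hat D[W]$. Its ends agree there, so it is also a move of $\alpha_{e_i}$. Splitting off $z$ gives $\alpha_{e_i}c=\tau_{e_i}c$, that is, $\delta=\mathbf 0$. ∎

*Proof of Proposition 4.4.* We use induction on $|V\setminus W|$. If this number is at most one, there is at most one cube. If it is two, we use Lemma 4.6.

Let it be at least three, and let $\mathcal E,\mathcal E'$ be tours of $D$ using the chosen smoothings. If they share a smoothing outside $W$, their cubes agree by induction and Lemma 4.5.

Otherwise we use the classical exchange of Kotzig [11]. Change $\mathcal E$ at some $a\notin W$, obtaining two closed trails. The tour $\mathcal E'$ passes from one trail to the other at some vertex $b$, and necessarily $b\notin W\cup\{a\}$. Changing the smoothing at $b$ as well produces a tour. It shares a smoothing with $\mathcal E'$ at $a$, and with $\mathcal E$ at a third vertex outside $W$. So all three cubes agree. ∎

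This proves that $\alpha=r$ when $\mathcal C=\mathcal M_\gamma$.

## 5 Uniqueness for arbitrary degrees

Let $\mathcal C=\mathcal D$. We use induction on the *excess* $\sum_v\max(d(v)-2,0)$, which pinching does not change.

A digraph with one vertex has only one tour. In a larger digraph, a vertex $v$ of degree one can be split off in every move whose edge has tail different from $v$, and these edges generate $S(D)$. So Proposition 4.4 settles excess zero. Fix $k\ge1$, and assume that $\alpha=r$ on all digraphs of excess less than $k$.

**Lemma 5.1.** *Let $D$ have excess $k$, let $d(v)\ge3$, and let $\mathcal E'=\alpha_e\mathcal E$, where $e$ has tail $u\ne v$. Suppose that both tours have the transition $(f,g')$ at $v$. Then the two readings have the same first exits away from $u$ and $v$, and order the out-edges of $v$ other than $g'$ in the same way.*

*If, moreover, $g'$ is the first exit at $v$ in both readings or in neither, then $\mathcal E'=\tau_e\mathcal E$.*

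*Proof.* Split off $(f,g')$. This lowers the excess, so the move becomes a move of $\tau_e$, which gives the first claim. Under the extra assumption, the first exits at $v$ coincide too. ∎

Call $(D,v)$ *admissible* if $D$ has excess $k$, $d(v)\ge3$, there is no loop at $v$, and the underlying graph of $D-v$ is connected.

To *attach a ladder* to an in-edge $f$ and an out-edge $g$ of $v$, pinch them with length five, giving all new vertices the same type. The result is again admissible. In it, we let $g$ denote the edge from $v$ to $x_1$, and $f$ the edge from $x_1$ to $v$. Let $h$ be the forward edge at $x_1$, so that $h^+=f$. Define three sets of tours of the new digraph:

- $Y$ consists of the tours that bounce at $x_1$;
- $B$ consists of the tours that bounce in the ladder;
- $U$ consists of the tours with the transition $(f,g^+)$.

A tour in $B$ leaves $v$ along $g$, bounces, returns along $f$, and continues along $g^+$. Hence $Y\subseteq B\subseteq U$.

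A tour outside $Y$ has the transition $(g,h)$, so its first exit at $v$, when read from $h$, is $g^+$. A tour lies in $U$ exactly if its first exit at $v$, when read from $f$, is $g^+$. Together with Lemma 5.1, this gives
$$\mathcal E\notin Y\ \Longrightarrow\ \tau_h\mathcal E\in U,\tag{5.1}$$
$$\mathcal E\in U\setminus Y\text{ and }\alpha_h\mathcal E\in U\ \Longrightarrow\ \alpha_h\mathcal E=\tau_h\mathcal E.\tag{5.2}$$

**Lemma 5.2.** *The set $B$ is nonempty, and its tours agree. If two ladders are attached at $v$ to disjoint pairs of edges, then all tours that bounce in at least one of them agree.*

*Proof.* By admissibility, $D/fg$ is connected. A tour in $B$ amounts to a tour of $D/fg$ together with a bounce position: the excursion $g\cdots f$ must be inserted just before $g^+$.

Fix a tour of $D/fg$, and let $\mathcal E_1,\dots,\mathcal E_5$ be the corresponding elements of $B$. By Lemma 4.2 and (5.2), we have $\mathcal E_j\equiv\mathcal E_{j-1}$ for $j=2,3,4$. Applying (5.2) to $\alpha_h^{-1}\mathcal E_4$, which lies in $B\setminus Y$ by Lemma 4.2, gives $\mathcal E_5\equiv\mathcal E_4$.

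Now let $e$ have its tail in $D-v$. Then $\alpha_e\mathcal E_3\in B$ by Lemma 4.2. In both readings, $g$ precedes $g^+$. So Lemma 5.1 gives $\mathcal E_3\equiv\tau_e\mathcal E_3$. These moves induce the permutations $\tau_e$ on the tours of $D/fg$, which generate a transitive group. Hence all tours in $B$ agree.

For two ladders, it remains to find a tour that bounces in both. Detach both pairs from $v$ and join each of them, keeping $v$ even if its degree drops to one. The result is connected. Take one of its tours, and insert the two excursions at their places in the cyclic order at $v$. ∎

**Lemma 5.3.** *All tours in $U$ agree.*

*Proof.* Let $Y_0$ be the set of $\mathcal E\in Y$ with $\tau_h\mathcal E\notin B$. By Lemma 5.2 and (3.1), this is also the set of $\mathcal E\in Y$ with $\alpha_h\mathcal E\notin B$.

**Step 1: $\alpha_h(Y_0)$ is disjoint from $U$.** Suppose that $\mathcal E\in Y_0$ and $\mathcal E'=\alpha_h\mathcal E\in U$. In $\mathcal E'$ read from $f$, the first exit at $v$ is $g^+$. In $\mathcal E$ read from $h$ it is not, because $g$ precedes $g^+$. By Lemma 5.1, the other out-edges of $v$ come in the same order in the two readings. So $g^+$ is the last exit at $v$ in the reading of $\mathcal E$, and hence also in the reading of $\tau_h\mathcal E$.

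Attach a second ladder to $g^+$ and an in-edge $f_2\neq f$ of $v$. A last exit at $v$ comes after all in-edges of $v$. So by Corollary 3.3, $\tau_h\hat{\mathcal E}$ is the lift of $\tau_h\mathcal E$, and it does not bounce in the second ladder.

Neither does $\alpha_h\hat{\mathcal E}$. Otherwise it would agree with $\hat{\mathcal E}$ by Lemma 5.2, and would equal $\tau_h\hat{\mathcal E}$ by (3.1). Splitting off the second ladder now shows that $\alpha_h\hat{\mathcal E}=\hat{\mathcal E}'$.

Both of these tours have the transition $(f,g^+)$. By Lemma 5.1, their readings have the same first exits on the second ladder. But $f_2$ precedes $g^+$ in the reading of $\mathcal E$, and follows it in the reading of $\mathcal E'$. This is a contradiction.

**Step 2: counting.** By (5.1), every tour outside $U$ lies in $\tau_h(Y_0)$. So there are at most $|Y_0|$ such tours. By Step 1, they are exactly the elements of $\alpha_h(Y_0)$.

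Therefore $\alpha_h$ maps $U\setminus Y$ into $U$. By (5.2), every $\mathcal E\in U\setminus Y$ agrees with $\tau_h\mathcal E$, which again lies in $U$. It remains to prove that every orbit of $\tau_h$ meets $B$.

**Step 3: orbits.** For two tours without a bounce, the relation $\mathcal E'=\tau_h\mathcal E$ does not depend on the length of the ladder. Indeed, the first exits at $x_2,x_3,\dots$ are forward in both readings, and the orders at the old vertices do not depend on the length.

An orbit of size $n$ that avoids $B$ would therefore persist in a ladder of any length $N$. As $r$ is simply transitive, this would give $n\chi_h=0$ for every $N$. For $N>n$, this contradicts (4.1), since tours bouncing at $x_N$ exist. ∎

*Proof of Theorem 3.4.* Both algorithms are consistent by Corollary 3.2, and they differ on a bidirected triangle. It remains to complete the induction for $\mathcal C=\mathcal D$.

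Let $D$ have excess $k$, and let $d=d(v)\ge3$. Take an edge $e$ whose tail is not $v$, and let $\mathcal E'=\tau_e\mathcal E$. Since such edges generate $S(D)$, it suffices to prove that $\alpha_e\mathcal E=\mathcal E'$. We are free to pinch edges that come in the same order in the two readings. Indeed, the move lifts by Corollary 3.3, and the desired equality descends by consistency.

The out-edges of $v$ come in the same order $g_1,\dots,g_d$ in both readings. Pinch $g_1$ with $g_2$, then the initial segments of $g_2$ and $g_3$, and so on up to $g_d$, each time with length one. This removes all loops at $v$. It also makes $D-v$ connected, since every component of $D-v$ receives an out-edge of $v$. So we may assume that $(D,v)$ is admissible.

Let $f_i$ and $f'_i$ be the edges preceding $g_i$ in $\mathcal E$ and in $\mathcal E'$, respectively. We choose two disjoint pairs of edges as follows.

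- Suppose that $f'_i=f_j$ for some $j\ge i\ge2$. Take $(f_1,g_d)$ and $(f'_i,g_{i-1})$.
- Otherwise $f'_i=f_{i-1}$ for all $i\ge2$, and $f'_1=f_d$. Take $(f_2,g_1)$ and $(f'_1,g_d)$. These are disjoint because $d\ge3$.

Each pair comes in the same order in the two readings. For the pairs containing $g_d$, this holds because $g_d$ follows all in-edges of $v$. In the other pairs, the in-edge follows the out-edge in both readings.

Attach ladders to both pairs. Then $\hat{\mathcal E}$ belongs to the set $U$ of the first ladder, and $\hat{\mathcal E}'$ to the set $U$ of the second. By Lemmas 5.2 and 5.3, we have $\hat{\mathcal E}\equiv\hat{\mathcal E}'$. Since $\tau_e\hat{\mathcal E}=\hat{\mathcal E}'$, it follows from (3.1) that $\alpha_e\hat{\mathcal E}=\hat{\mathcal E}'$. Splitting off the ladders finishes the proof. ∎

## 6 Special case: Quasi-trees of embedded graphs

Let $G$ be a connected orientable ribbon graph, with medial digraph $G^{\bowtie}$. A *quasi-tree* is a spanning ribbon subgraph with one boundary component. By Bouchet [5], tracing this boundary is a bijection from the quasi-trees to the tours of $G^{\bowtie}$. The smoothing of the tour at the node of an edge $f$ records whether $f$ belongs to the quasi-tree. Splitting off this smoothing gives the medial digraph of the ribbon contraction $G/f$ if it does, and of the deletion $G\setminus f$ if it does not.

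The Jacobian $\mathrm{Jac}(G)$ is generated by the oriented edges of $G$. By [13, Theorem 5.9], it is canonically isomorphic to $S(G^{\bowtie})$. The two orientations of an edge correspond to $-\chi_e$ for the two out-edges $e$ of its node. By [13, Theorem 5.11], this isomorphism turns the action of Baker, Ding and Kim into $r$. So Theorem 3.4 for $\mathcal M_\gamma$ reads as follows.

**Theorem 6.1.** *Let $1\le\gamma\le\infty$. Consider isomorphism-invariant families of simply transitive actions of $\mathrm{Jac}(G)$ on quasi-trees, where $G$ ranges over the ribbon graphs of genus at most $\gamma$. Require that whenever an oriented edge $\vec e$ takes $Q$ to $Q'$, the following hold for each edge $f\ne e$:*

1. *if $f\notin Q\cup Q'$, then $\vec e$ takes $Q$ to $Q'$ in $G\setminus f$;*
2. *if $f\in Q\cap Q'$, then $\vec e$ takes $Q-f$ to $Q'-f$ in $G/f$.*

*There are exactly two such families: the action of Baker, Ding and Kim, and its inverse.*

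We used $\gamma\ge1$ only in Lemma 4.1, where graphs on the torus link the signs of the two plane bidirected triangles. In the plane these signs are independent, which accounts for the four families of [8]. The next example shows that it was also necessary to pass to larger digraphs.

**Example 6.2.** Let $D$ be a directed $5$-cycle with every edge doubled. Its tours are the choices of smoothings of a fixed parity. The group $S(D)\cong(\mathbb Z/2)^4$ has one generator of order two for each vertex $i$, and the only further relation says that these generators sum to zero.

Let the generator at $i$ change the smoothings at all four vertices other than $i$. This defines a simply transitive, isomorphism-invariant action. It is neither $r$ nor its inverse, since $\tau_e$ changes only two smoothings. On $D$, the consistency condition is vacuous for this action. Together with $r$ on the shorter doubled cycles, we obtain a third consistent algorithm on a class closed under splitting off.

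Our proofs use tours throughout, and do not settle the uniqueness conjecture of [7, 8] for regular matroids. Stretching a vertex does have a matroid counterpart, namely series and parallel extension. This suggests the following question.

**Problem 6.3.** Can the method of Section 4 classify the consistent sandpile torsor algorithms on regular matroids, or on the regular orthogonal matroids of [3]?
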